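\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{hyp}[lem]{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\X}{\mathsf{X}}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\cls}{cls}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\disc}{disc}

\begin{document}

\title{The optimal degree of invariants for symmetry class detection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{15A72, 13A50, 74B05, 74E10}
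\keywords{Anisotropy, Symmetry classes, Separating invariants, Binary forms}

\begin{abstract}
We ask up to which degree the polynomial $\SO(3)$-invariants of a tensor must be known in order to identify its symmetry class, or its orbit. Let $V$ be any real representation whose harmonic decomposition has highest order $n$. For $n$ larger than an absolute constant, we answer both questions exactly, for all classes and without any genericity assumption. The symmetry class is decided in degree $2n-1$ and not earlier. The orbits are separated in degree $2n$ if $V$ has a harmonic component of odd order, in degree $2n-1$ otherwise, and not earlier. The general bounds previously available were of order $n^{6}$. For fourth-order harmonic tensors we also obtain the optimal form of the separation theorem of Auffray, Kolev and Petitot: the degrees needed inside the cubic, transversely isotropic, tetragonal, trigonal and orthotropic classes are $3,3,4,5$ and $6$.
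\end{abstract}

\maketitle

\begin{scriptsize}
\setcounter{tocdepth}{1}
\tableofcontents
\end{scriptsize}

\section*{Introduction}

\subsection*{Physical motivation}

A linear constitutive law is a tensor, and two tensors which differ by a rotation describe the same material. Both the material and its type of anisotropy can therefore be read from the polynomial invariants of $G=\SO(3)$. Auffray, Kolev and Petitot \cite{AKP} made this effective for the space $\HH^{4}$ of fourth-order harmonic tensors, the main component of the elasticity tensor. They described five symmetry classes by relations between the basic invariants $J_{2},\dotsc,J_{10}$ of \cite{BKO}, where $J_{d}$ has degree $d$. They proved that $J_{2},\dotsc,J_{5}$ separate the orbits inside four of these classes, and that $J_{2},\dotsc,J_{7}$ do so inside the orthotropic class. They also proposed to remove their genericity assumption on the elasticity tensor and to treat other constitutive laws.

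Much has since been done for particular spaces. For elasticity there are an integrity basis \cite{OKA,OKDD}, a smaller separating set \cite{MCQZ}, covariant equations for all eight classes \cite{OKDD}, and minimal bases of rational invariants on several strata \cite{DADOK}. Piezoelectricity is studied in \cite{HJ}. In an arbitrary representation, closed strata are known to be defined by equations in the invariants \cite{ADGK}. Invariants of degree three separate \emph{generic} orbits in many representations \cite{ES,BEKK}. For \emph{all} tensors of order $n$, however, the only degree bounds we know are those for generators of the invariant algebra: Jordan's bound, of order $n^{6}$ \cite{Jor}, and Derksen's polynomial bound \cite{Der}.

For a real representation $V$ of $G$, we consider two numbers.
\begin{itemize}
\item $\sep(V)$ is the least $d$ such that two tensors having the same invariants of degree $\le d$ lie in the same orbit.
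\item $\cls(V)$ is the least $d$ such that two such tensors have conjugate symmetry groups.
\end{itemize}
Thus $\cls(V)$ is the least degree of invariants in which all the strata can be described. By the Tarski--Seidenberg theorem, the description can then be given by polynomial equations and inequalities.

\subsection*{The method in a nutshell}

For a circle acting with frequencies at most $n$, invariants are generated in degree $2n-1$ \cite{Lam}, and the frequencies $n,n-1$ show that this is sharp. We prove that this example also governs $\SO(3)$.

Suppose that two inequivalent tensors have the same invariants of degree less than $2n$. A dimension count provides a nonzero covariant of bounded degree and very small order. This covariant singles out an axis, and the zonal tensors about that axis turn out to be covariants of low degree. Consequently the two tensors also agree on many invariants of the group $\OO(2)$ of the axis. This forces them to have few frequencies and to differ only by phases. If these phases violate a relation of length at most $1.9n$ between the frequencies, an estimate on the Casimir operator converts it into a separating $\SO(3)$-invariant of nearly the same degree. Otherwise there are just two positive frequencies, and we construct the required invariant explicitly.

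\subsection*{Organization of the paper}

Section~\ref{sec:cov} sets up the comparison of two tensors through their covariants. The axis is constructed in Section~\ref{sec:axis}, and the frequencies are analysed in Section~\ref{sec:freq}. Sections~\ref{sec:moderate} and~\ref{sec:two} treat the two cases above and complete the proof of Theorem~\ref{thm:A}. Section~\ref{sec:H4}, which is independent of the others, deals with $\HH^{4}$. Auxiliary facts on binary forms are proved in Appendix~\ref{sec:app}.

\subsection*{Main results}

We say that $V=\HH^{k_{1}}\oplus\dotsb\oplus\HH^{k_{r}}$ has \emph{order} $n$ if $\max k_{i}=n$. The multiplicities are arbitrary.

\begin{mainthm}\label{thm:A}
There is an absolute constant $n_{0}$ such that every real representation $V$ of $\SO(3)$ of order $n\ge n_{0}$ satisfies
\begin{equation*}
\cls(V)=2n-1,\qquad
\sep(V)=\begin{cases}2n-1&\text{if all the $k_{i}$ are even,}\\ 2n&\text{if some $k_{i}$ is odd.}\end{cases}
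\end{equation*}
\end{mainthm}

The constant $n_{0}$ produced by the proof is very large, and we have not computed it. Some threshold is necessary, since $\sep(\HH^{4})=10$ by \cite{CCQZ}. In order four we prove the following sharp version of the theorem of \cite{AKP}.

\begin{mainthm}\label{thm:B}
The least $d$ such that $J_{2},\dotsc,J_{d}$ separate the orbits inside a symmetry class of $\HH^{4}$ is as follows.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}\hline
class & cubic & transversely isotropic & tetragonal & trigonal & orthotropic\\ \hline
$d$ & $3$ & $3$ & $4$ & $5$ & $6$\\ \hline
\end{tabular}
\end{center}
\end{mainthm}

In particular $J_{7}$ is superfluous for orthotropic tensors, and $J_{5}$ for tetragonal ones. The other three upper bounds follow at once from the formulas of \cite{AKP}.

\subsection*{Notations}

We write $S_{k}$ for the space of complex binary forms of degree $2k$, and call $k$ their \emph{order}. The word \emph{degree} refers to polynomial maps on $V$ unless binary forms are specified. The symmetry group of $v$ is $G_{v}$. All the constants in $O(\cdot)$ and $o(\cdot)$ are absolute.

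\section{Covariants and binary forms}\label{sec:cov}

\subsection{Frequencies}

The group $\mathrm{SU}(2)$ acts on $S_{k}$ through $G$. Let $T\subset G$ be the image of the diagonal subgroup. The monomial $e_{\mu}=x^{k+\mu}y^{k-\mu}$ is an eigenvector of $T$, of \emph{frequency} $\mu$. Let $\sigma$ be the half-turn $f(x,y)\mapsto f(-y,x)$, and let $\OO(2)=T\cup\sigma T$. We identify
\begin{equation*}
\HH^{k}=\{f\in S_{k}:\ \sigma f=\bar f\},
\end{equation*}
where the bar conjugates the coefficients, and we call these forms \emph{real}. Their roots on the sphere come in antipodal pairs of equal multiplicity. Hence at most one pair has multiplicity greater than $k/2$.

Put $p=xy$. Its roots are the \emph{poles}, and $\OO(2)$ is the stabilizer of this pair of points. The space $S_{K}^{\OO(2)}$ is spanned by the \emph{zonal} form $p^{K}$ if $K$ is even, and is zero if $K$ is odd.

For $v=(f_{1},\dotsc,f_{r})\in V$, let $z_{i,\mu}(v)$ be the coefficient of $e_{\mu}$ in $f_{i}$. On $V$ we have
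\begin{equation*}
z_{i,-\mu}=(-1)^{k_{i}+\mu}\,\bar z_{i,\mu},\qquad z_{i,\mu}\circ\sigma=\bar z_{i,\mu}.
\end{equation*}
So $z_{i,0}$ is real when $k_{i}$ is even, and purely imaginary when $k_{i}$ is odd. A monomial $M$ in the $z_{i,\mu}$ is \emph{balanced} if the frequencies of its factors add up to zero. The polynomials $\re M$, with $M$ balanced, span the $\OO(2)$-invariants.

\subsection{Couplings}

For $|k-k'|\le j\le k+k'$, let $[\cdot,\cdot]_{j}:S_{k}\otimes S_{k'}\to S_{j}$ be the transvectant of index $k+k'-j$. We call it a \emph{coupling}. It has real coefficients in the monomial bases, adds frequencies, and sends real forms to a real form. The coupling into $S_{0}$ is the invariant bilinear pairing $\langle\cdot,\cdot\rangle$. We write $\X_{z}$ for the operator which multiplies $e_{\mu}$ by $\mu$, and $\X_{+}$ for the raising operator.

\subsection{Common forms}

A \emph{covariant} is an equivariant polynomial map $V\to S_{K}$, not necessarily homogeneous. Fix $v,w\in V$. A form $u\in S_{K}$ is \emph{common at cost $d$} if $u=U(v)=U(w)$ for a covariant $U$ of degree at most $d$. These forms make up a vector space, and costs add under products and couplings.

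\begin{lem}\label{lem:transfer}
Let $V$ have order at most $n$, and let $H$ be a closed subgroup of $G$. Suppose that all the $H$-invariant forms of order at most $en$ are common at cost $d$, and that $v,w$ have the same $G$-invariants of degree $\le e+d$. Then they have the same $H$-invariants of degree $\le e$.
\end{lem}

\begin{proof}
Decompose the polynomials of degree $\le e$ into irreducible representations. This writes an $H$-invariant as a sum of terms $\langle P(\cdot),u\rangle$, where $P$ is a covariant of degree $\le e$ and order $\le en$, and $u$ is $H$-invariant. If $u=U(v)=U(w)$, such a term coincides at $v$ and at $w$ with the $G$-invariant $\langle P,U\rangle$.
\end{proof}

\section{Construction of an axis}\label{sec:axis}

Until the end of Section~\ref{subsec:upper}, we work under the following assumption.

\begin{hyp}\label{hyp}
The integer $n$ is sufficiently large, $V$ has order $n$, and $v\in V$ has a nonzero component of order $n$. The tensor $w\in V$ is not in the orbit of $v$, but has the same invariants of degree $\le 2n-1$.
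\end{hyp}

The upper bounds in Theorem~\ref{thm:A} will follow from the next statement.

\begin{prop}\label{prop:main}
Under Hypothesis~\ref{hyp}, some $k_{i}$ is odd, the groups $G_{v}$ and $G_{w}$ are trivial, and an invariant of degree $2n$ separates $v$ from $w$.
\end{prop}

\subsection{Lowering the order}

The dimension count below is the one behind the quantum Hamming bound \cite{EM}. The scale $\sqrt m$ agrees with numerical observations on anticoherent spin states \cite{DM}.

\begin{lem}\label{lem:hamming}
If $m$ is large and $0\ne f\in\HH^{m}$, then $[f,f]_{j}\ne0$ for some $j$ with $\sqrt m<j\le4\sqrt m$.
\end{lem}

\begin{proof}
We use the filtration $\mathcal U_{t}$ of $\operatorname{End}(S_{m})$ described in Lemma~\ref{lem:filtration}, and the Hilbert--Schmidt product $(\cdot\mid\cdot)$. As $f$ is real, the components of $\rho=ff^{*}$ in $\operatorname{End}(S_{m})\simeq\bigoplus_{j}S_{j}$ are multiples of the $[f,f]_{j}$. Put $t_{0}=\lfloor\sqrt m\rfloor$ and $t=\lceil\sqrt{2m+1}\,\rceil$. The projection $\rho'$ of $\rho$ on $\mathcal U_{t_{0}}$ is nonzero, because $\operatorname{tr}\rho>0$.

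Since $\dim\mathcal U_{t}=(t+1)^{2}>\dim S_{m}$, some nonzero $Y\in\mathcal U_{t}$ satisfies $Yf=0$. Suppose that $[f,f]_{j}=0$ for $t_{0}<j\le t_{0}+2t$. As $Y^{*}Y\rho'\in\mathcal U_{t_{0}+2t}$, we get
\begin{equation*}
0=(Y\rho\mid Y\rho')=(\rho\mid Y^{*}Y\rho')=(\rho'\mid Y^{*}Y\rho')=\|Y\rho'\|^{2}.
\end{equation*}
This contradicts Lemma~\ref{lem:filtration}. Finally, $t_{0}+2t\le4\sqrt m$ for large $m$.
\end{proof}

Apply this lemma ten times, starting from a nonzero component of $v$ of order $n$. We obtain a covariant of degree $2^{10}$ whose value $\varphi$ at $v$ is a nonzero real form of order $k$, with
\begin{equation*}
n^{1/1024}<k\le16\,n^{1/1024}.
\end{equation*}
Put $\omega=n^{0.01}$, so that $k^{7}=o(\omega)$ and $\omega\le n/k$. By Lemma~\ref{lem:crude}(1), the value of this covariant at $w$ is in the orbit of $\varphi$. We rotate $w$ so that it equals $\varphi$. Let $H=G_{\varphi}$, which contains $G_{v}$ and $G_{w}$. By Lemma~\ref{lem:crude}(2),
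\begin{equation}\label{eq:base}
\text{every $H$-invariant form of order at most $6k$ is common at cost $\omega$.}
\end{equation}

\subsection{Zonal forms}

\begin{lem}\label{lem:axis}
After a simultaneous rotation of $v$ and $w$, we have $H\subset\OO(2)$, and for every even $K$ the form $p^{K}$ is common at cost $\omega+O(K/k)$.
\end{lem}

\begin{proof}
For $0\le j\le k/2$ put $\varphi_{j}=[\varphi,\varphi]_{2k-2j}$. These forms are $H$-invariant and common at cost $2^{11}$. Their orders $\kappa_{j}=2k-2j$ lie in $[k,2k]$.

Write $\varphi=\sum\binom{2k}{i}c_{i}x^{2k-i}y^{i}$. Up to a nonzero constant, $\varphi_{j}(1,0)$ equals $\sum_{i}(-1)^{i}\binom{2j}{i}c_{i}c_{2j-i}$. If $(1,0)$ is a root of $\varphi$ of multiplicity exactly $j\ge0$, this is $\pm\binom{2j}{j}c_{j}^{2}\ne0$. By equivariance, every common zero of the $\varphi_{j}$ is a root of $\varphi$ of multiplicity greater than $k/2$. There is at most one antipodal pair of such roots, and $H$ preserves it.

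Suppose first that $H$ preserves no axis. Then $H$ is tetrahedral, octahedral or icosahedral, and the $\varphi_{j}$ have no common zero. By Lemma~\ref{lem:ideal} and averaging over $H$,
\begin{equation*}
S_{K}^{H}=\sum_{j}\varphi_{j}\,S_{K-\kappa_{j}}^{H}\qquad(K\ge4k).
\end{equation*}
By \eqref{eq:base} and induction, all of $S_{K}^{H}$ is common at cost $\omega+O(K/k)$. Lemma~\ref{lem:transfer} then shows that $v$ and $w$ have the same $H$-invariants of degree $\le60$. As $|H|\le60$, Noether's bound gives $w\in Hv$, a contradiction.

We may therefore assume that $H\subset\OO(2)$ and that the $\varphi_{j}$ have no common zero outside the poles. Let $\nu\le k$ be the largest frequency in $\varphi$. Write $\varphi_{j}=p^{\kappa_{j}}\tilde\varphi_{j}$, where $\tilde\varphi_{j}$ is a Laurent polynomial in $x/y$ with exponents in $[-2\nu,2\nu]$. Both extreme exponents occur in $\tilde\varphi_{0}$, since $\varphi_{0}=\varphi^{2}$. So the forms $p^{2\nu}\tilde\varphi_{j}$ have no common zero at all, and Lemma~\ref{lem:ideal} gives $S_{4k}=\sum_{j}p^{2\nu}\tilde\varphi_{j}S_{4k-2\nu}$.

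For $K\ge4k$ let $N_{K}=p^{K-4k}S_{4k}$. This space is stable under $\OO(2)$ and contains $p^{K}$. Multiplying the last identity by $p^{K-4k}$ and averaging over $H$, we find
\begin{equation*}
N_{K}^{H}\subset\sum_{j}\varphi_{j}\,N_{K-\kappa_{j}}^{H}\qquad(K\ge6k).
\end{equation*}
The lemma follows from \eqref{eq:base} by induction on $K$.
\end{proof}

By Lemma~\ref{lem:transfer}, $v$ and $w$ have the same quadratic $\OO(2)$-invariants. In particular $|z_{i,\mu}(v)|=|z_{i,\mu}(w)|$ for all $i,\mu$. Let $\FF$ be the set of positive frequencies which occur in $v$, and let $s=|\FF|$.

\begin{lem}\label{lem:zonal}
For every even $K$, the form $p^{K}$ is common at cost
\begin{equation}\label{eq:cost}
O\Big(\frac nk+\frac Kn\Big(\omega+\frac sk\Big)\Big).
\end{equation}
\end{lem}

\begin{proof}
Let $f_{i}$ be a nonzero component of order $n$, and choose $\mu\ge0$ with $z_{i,\mu}(v)\ne0$. A polynomial of degree at most $s$ in $\X_{z}^{2}$ extracts the part of frequencies $\pm\mu$ from the $i$th components of both $v$ and $w$. This operator is an $\OO(2)$-invariant element of $\mathcal U_{2s}$. It is thus a linear combination of couplings with the forms $p^{j}$, for $j\le2s$ even. By Lemma~\ref{lem:axis}, the extracted part is the value, at $v$ and at $w$ respectively, of a single covariant of degree $O(\omega+s/k)$.

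Square this covariant. If $\mu>0$, apply $1-\X_{z}^{2}/4\mu^{2}$ to the result, which only requires $p^{2}$. We obtain a fixed nonzero multiple of $|z_{i,\mu}|^{2}p^{2n}$, at $v$ as well as at $w$. So $p^{2n}$ is common at cost $O(\omega+s/k)$. Now write $K=2nq+K'$ with $K'<2n$, and apply Lemma~\ref{lem:axis} to $p^{K'}$.
\end{proof}

Replacing $w$ by $\sigma w$ preserves Hypothesis~\ref{hyp}, the inclusion $G_{w}\subset\OO(2)$ and Lemma~\ref{lem:zonal}. From now on, nothing else from this section is used.

\section{Relations between frequencies}\label{sec:freq}

\subsection{Reduction to phases}

If $s=0$, put $\ell=2$. Otherwise put $\ell=\lfloor\min(6+6n/s,\;n^{0.98})\rfloor$. For $K\le2\ell n$ the cost \eqref{eq:cost} is $o(n)$. By Lemma~\ref{lem:transfer}, $\re M(v)=\re M(w)$ for every balanced monomial of degree $\le2\ell$. Since
\begin{equation*}
2\im M\,\im M'=\re(M\overline{M'})-\re(MM'),
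\end{equation*}
the families $(\im M(v))$ and $(\im M(w))$, indexed by the balanced monomials of degree $\le\ell$, agree up to one overall sign. Replacing $w$ by $\sigma w$ if necessary, we have
\begin{equation}\label{eq:short}
M(v)=M(w)\qquad\text{for every balanced monomial of degree $\le\ell$.}
\end{equation}

In degrees one and two, this says that
\begin{equation*}
z_{i,\mu}(w)=\chi(\mu)\,z_{i,\mu}(v),
\end{equation*}
where $\chi(\mu)$ has modulus one and does not depend on $i$, with $\chi(-\mu)=\chi(\mu)^{-1}$ and $\chi(0)=1$. Extend $\chi$ to a character of $\ZZ^{\FF}$, and let
\begin{equation*}
\Lambda=\Big\{m\in\ZZ^{\FF}:\ \sum_{\mu\in\FF}m_{\mu}\,\mu=0\Big\}.
\end{equation*}
The elements of $\Lambda$ are called \emph{relations}, and $\sum|m_{\mu}|$ is the \emph{length} of $m$. We also view relations as words of sum zero in the letters $\pm\mu$. Every relation comes from a balanced monomial which is nonzero at $v$ and whose degree is its length.

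If $\chi$ were trivial on $\Lambda$, it would be of the form $\mu\mapsto e^{\mathrm i\mu\theta}$, and $w$ would belong to $Tv$. Hence there is a shortest relation with $\chi\ne1$. We denote its length by $L$. By \eqref{eq:short}, $L>\ell$.

\subsection{There are few frequencies}

We use a theorem of Watkins \cite{Wat}, in the form of \cite[Theorem 3.4.2]{GR}: in a finite connected vertex-transitive graph of valency $d$, every set of vertices whose removal disconnects the graph has at least $2(d+1)/3$ elements.

\begin{lem}\label{lem:few}
We have $L>n^{0.98}$ and $s=O(n^{0.02})$. If $L>1.9n$, then $\FF=\{a,b\}$ with $a,b$ coprime and $L=a+b$.
\end{lem}

\begin{proof}
Let $N=\max\FF$. Consider the Cayley graph of the subgroup of $\ZZ/N\ZZ$ generated by $\pm\FF$. Its valency $d$ is at least $s-1$. If $D$ is its diameter, each sphere of radius $1,\dotsc,D-1$ about $0$ disconnects it. Hence $D\le1+3n/(2(d+1))$.

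For each vertex $q$, choose a word $W_{q}$ of length at most $D$ with sum congruent to $q$, the word $W_{0}$ being empty. For a letter $\mu$, the word $W_{q}\,\mu\,W_{q+\mu}^{-1}$ has length at most $2D+1$, and its sum is a multiple of $N$. Adding at most $2D+1$ letters $\pm N$ turns it into a relation. By telescoping, these relations generate $\Lambda$. Therefore
\begin{equation*}
L\le4D+2\le6+\frac{6n}{d+1}\le6+\frac{6n}{s}.
\end{equation*}
As $L>\ell$, the minimum defining $\ell$ is attained by $n^{0.98}$. The first two assertions follow.

If $L>1.9n$, the same inequality gives $d\le2$. Then $\FF\subset\{c,N-c,N\}$ for some $c\le N/2$. If $s=3$, the lattice $\Lambda$ is generated by a relation of length $3$ and a relation between $c$ and $N$ of length at most $1.5n$, which is impossible. If $s=1$, then $\Lambda=0$. So $\FF=\{a,b\}$ and $L=(a+b)/\gcd(a,b)$, which forces $\gcd(a,b)=1$.
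\end{proof}

\section{Relations of moderate length}\label{sec:moderate}

In this section we assume that $L\le1.9n$, and reach a contradiction. Put $E=\lfloor n^{0.6}\rfloor$, so that $E<\ell<L$.

\subsection{A separating invariant of the axis}

\begin{lem}\label{lem:O2}
A homogeneous $\OO(2)$-invariant of some degree $e\le L+E$ separates $v$ from $w$.
\end{lem}

\begin{proof}
Let $m^{0}$ be a relation of length $L$ with $\chi(m^{0})\ne1$. We first show that $\Lambda$ is generated by $m^{0}$ and the relations of length at most $E$.

By the pigeonhole principle, any three frequencies satisfy a nonzero relation of length $O(\sqrt n)$. The real span $W$ of these relations thus has codimension at most two in $\RR^{\FF}$, and it has a basis made of such relations. Modulo integer combinations of this basis, every vector of $W$ has length $O(s\sqrt n)\le E$. Hence $\Lambda'=\Lambda\cap W$ is generated by relations of length at most $E$, and $\chi$ is trivial on it.

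The group $\Lambda/\Lambda'$ is torsion-free, nonzero and of rank at most one. So it is infinite cyclic, and $m^{0}$ is $j$ times a generator. On this generator $\chi\ne1$, and it has a representative of length at most $L/|j|+E$. The minimality of $L$ gives $|j|=1$, as claimed.

Let $M_{0}$ be a monomial associated with $m^{0}$, so that $M_{0}(v)\ne M_{0}(w)$. If the real parts differ, we are done. Otherwise $M_{0}(w)=\overline{M_{0}(v)}$, and $M_{0}(v)-M_{0}(w)$ is purely imaginary. If some balanced monomial $M$ of degree $\le E$ is not real at $v$, then $\re(M_{0}M)$ separates $v$ from $w$, by \eqref{eq:short}.

In the remaining case, $v$ and $\sigma w$ agree on $M_{0}$ and on all balanced monomials of degree $\le E$. They thus differ by a character which is trivial on generators of $\Lambda$. This gives $\sigma w\in Tv$, which is excluded.
\end{proof}

\subsection{Consecutive frequencies}

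\begin{lem}\label{lem:exchange}
Consider a word of length $e\le L+E$ in the letters $\pm\FF\cup\{0\}$, with sum zero and $\chi\ne1$. No two consecutive integers $\mu,\mu+1$ both occur in it at least $n^{0.9}$ times.
\end{lem}

\begin{proof}
Suppose that we delete and insert fewer than $L$ letters in all, keeping the sum zero. The change is a relation of length less than $L$, so $\chi$ is unchanged. The new word therefore has at least $L$ letters. In other words, such a move cannot shorten the word by more than $E$. In particular, $0$ occurs at most $E$ times.

Suppose now that $\mu$ and $\mu+1$ both occur at least $n^{0.9}$ times. Neither is zero, and after a change of all signs we may assume $\mu\ge1$.

If $\mu\le n^{0.28}$, replace $(E+1)(\mu+1)$ letters $\mu$ by $(E+1)\mu$ letters $\mu+1$. This involves $O(n^{0.88})$ letters and shortens the word by $E+1$, a contradiction.

Let $\mu>n^{0.28}$ and $q=\lceil n^{0.15}\rceil$. The absolute values of the negative letters add up to at least $n^{0.9}\mu$. We can thus select $q$ disjoint groups of negative letters, the absolute values in each group having a total in $[(E+2)\mu,\,(E+2)\mu+n]$. Indeed, together these totals are $O(n^{0.87}\mu)$. Two of their $q+1$ partial sums are within $\mu/q$ of each other modulo $\mu$. So some union of groups has total $t\mu+r$, where
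\begin{equation*}
E<t=O(n^{0.87}),\qquad |r|\le n^{0.85}.
\end{equation*}
Delete these negative letters together with $t$ letters $\mu$. Restore the sum by changing $r$ letters $\mu+1$ into $\mu$ if $r>0$, or $|r|$ letters $\mu$ into $\mu+1$ if $r<0$. The word has at most $e-2n^{0.9}$ negative letters, so the move involves at most $e-2n^{0.9}+t+2|r|<L$ letters. It shortens the word by more than $E$, again a contradiction.
\end{proof}

\subsection{The Casimir estimate}

Let $\Pi$ denote averaging over $\OO(2)$. With $e$ as in Lemma~\ref{lem:O2}, the tensor
\begin{equation*}
\Delta=\Pi\big(v^{\otimes e}-w^{\otimes e}\big)\in V_{\CC}^{\otimes e}
\end{equation*}
is nonzero. Give $V_{\CC}$ an invariant Hermitian product. Then $V_{\CC}^{\otimes e}$ is the orthogonal sum of blocks indexed by the words $(\mu_{1},\dotsc,\mu_{e})$ of frequencies. The tensor $\Delta$ is supported on words of the kind considered in Lemma~\ref{lem:exchange}.

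On $V_{\CC}^{\otimes e}$, write $\X_{+}=\sum_{\mu}\X_{+}^{(\mu)}$, where $\X_{+}^{(\mu)}$ is the sum over the $e$ factors of the operators raising the frequency $\mu$ to $\mu+1$. Each of these operators has norm at most $n+1$. A word with $t$ letters $\mu$ and $t'$ letters $\mu+1$ is sent to $t$ words, and each of those is reached from $t'+1$ words. Words with different pairs $(t,t')$ have orthogonal images. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:exchange},
\begin{equation*}
\|\X_{+}^{(\mu)}\Delta\|\le(n+1)\max\sqrt{t(t'+1)}\;\|\Delta\|=O(n^{1.95})\,\|\Delta\|.
\end{equation*}
At most $2s+1=O(n^{0.02})$ values of $\mu$ contribute. Hence $\|\X_{+}\Delta\|=O(n^{1.97})\|\Delta\|$.

On vectors of frequency zero in a representation of order $K$, the operator $\X_{+}$ multiplies norms by $\sqrt{K(K+1)}$. So $\Delta$ has a nonzero isotypic component of some order $K=O(n^{1.97})$. Choose an equivariant linear map $\psi:V_{\CC}^{\otimes e}\to S_{K}$ with $\psi(\Delta)\ne0$. This form is $\OO(2)$-invariant, so $K$ is even and $\psi(\Delta)$ is a multiple of $p^{K}$. The covariant $P(\xi)=\psi(\xi^{\otimes e})$ therefore satisfies
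\begin{equation*}
\langle P(v)-P(w),p^{K}\rangle=\langle\psi(\Delta),p^{K}\rangle\ne0 .
\end{equation*}
By \eqref{eq:cost}, $p^{K}=U(v)=U(w)$ for a covariant $U$ of degree $O(n/k+n^{0.99})=o(n)$. The invariant $\langle P,U\rangle$ separates $v$ from $w$ and has degree at most $1.9n+o(n)$. This contradicts Hypothesis~\ref{hyp}.

\section{Tensors with two frequencies}\label{sec:two}

We now know that $\FF=\{a,b\}$, with $a>b$ coprime and $1.9n<L=a+b\le2n-1$. Put $\delta=a-b$. Then $b>0.9n$ and $1\le\delta<0.1n$.

\subsection{Explicit invariants}

Consider a balanced monomial of degree $\le2n$ which is nonzero at $v$. After cancelling opposite frequencies, it has $jb$ factors of frequency $a$ and $ja$ factors of frequency $-b$, for some $j\in\{0,\pm1\}$. Negative counts stand for the opposite frequencies. We call $j$ the \emph{index} of the monomial.

Passing from $v$ to $w$ multiplies the monomial by $\zeta^{j}$, where $\zeta=\chi(a)^{b}\chi(-b)^{a}\ne1$. Let $F$ be a real-valued invariant of degree $\le2n$, and let $F_{+}$ be its part of index $1$. As $F$ is real for every choice of the phases,
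\begin{equation}\label{eq:diff}
F(w)-F(v)=2\re\big((\zeta-1)F_{+}(v)\big).
\end{equation}

Let $j_{0}=\lceil0.3n\rceil$. We use two families of covariants.
\begin{itemize}
\item[(I)] $P=[f_{i},f_{i'}]_{j}$ with $j_{0}\le j\le j_{0}+3$. We denote by $\pi(P)$ the coefficient of $e_{\delta}$ in $P(v)$.
\item[(II)] $Q=f_{i}$ with $k_{i}\ge b$, or $Q=[f_{i},f_{i'}]_{j}$ with $b\le j\le n+3$. We denote by $\kappa(Q)$ the coefficient of $e_{-b}$ in $Q(v)$.
\end{itemize}
Put $\alpha_{i}=z_{i,a}(v)$, $\beta_{i}=z_{i,-b}(v)$ and $\gamma_{i}=z_{i,0}(v)$, an absent coefficient being zero. For the quadratic covariants, $\pi(P)$ and $\kappa(Q)$ are obtained by applying the coupling to
\begin{equation}\label{eq:twoterm}
\alpha_{i}\beta_{i'}\,e_{a}\otimes e_{-b}+\beta_{i}\alpha_{i'}\,e_{-b}\otimes e_{a}
\qquad\text{and}\qquad
\gamma_{i}\beta_{i'}\,e_{0}\otimes e_{-b}+\beta_{i}\gamma_{i'}\,e_{-b}\otimes e_{0},
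\end{equation}
respectively. By Lemma~\ref{lem:twoterm}, we can fix $P_{0}$ of type (I) with $\pi(P_{0})\ne0$. We also fix a linear $Q_{0}$ of type (II) with $\kappa(Q_{0})\ne0$.

\begin{lem}\label{lem:explicit}
For every $P$ of type (I) and $Q$ of type (II), there is a real-valued invariant $F$ of degree $L-1+\deg Q$ such that
\begin{equation*}
F_{+}(v)=\pi(P_{0})^{b-1}\,\kappa(Q_{0})^{\delta-1}\,\pi(P)\,\kappa(Q).
\end{equation*}
\end{lem}

\begin{proof}
We define by successive couplings a multilinear invariant $\Phi$ of $b+\delta$ forms. There are $b-1$ arguments with the order of $P_{0}$, $\delta-1$ with the order of $Q_{0}$, one with the order of $P$ and one with the order of $Q$. We want $\Phi\ne0$ when the arguments of type (I) are $e_{\delta}$ and those of type (II) are $e_{-b}$. Each coupling will have as its order the absolute value of the resulting frequency. By Lemma~\ref{lem:extreme}, it is then nonzero provided that the triangle inequality holds.

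Couple the $P_{0}$-arguments in pairs into $S_{2\delta}$, and multiply the results. If one argument is left over, couple it with this product. This is allowed, since its order is less than $(b-2)\delta$. We reach $e_{K}\in S_{K}$ with $K=(b-1)\delta$.

Couple the $Q_{0}$-arguments one at a time, passing from $S_{K}$ to $S_{K-b}$. The triangle inequality asks that the order of $Q_{0}$ lie in $[b,2K-b]$. This holds because $K-b\ge b-\delta>0.8n$ at every step. We end with $e_{b-\delta}\in S_{b-\delta}$.

The orders of $P$ and $Q$ differ by at most $0.7n+3<b-\delta$. So the last two arguments couple to a nonzero multiple of $e_{\delta-b}\in S_{b-\delta}$. Pairing this with $e_{b-\delta}$ defines $\Phi$, which we normalize to take the value $1$.

Let $F$ be obtained by substituting the covariants in $\Phi$. It is real-valued, of degree $2b+\delta-1+\deg Q=L-1+\deg Q$. A monomial of index $1$ of this degree which is nonzero at $v$ has $b$ factors of frequency $a$ and $a$ factors of frequency $-b$. If $\deg Q=2$, it has one more factor, of frequency $0$.

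Each argument of type (I) has order less than $b$, so it must supply one factor of frequency $a$ and one of frequency $-b$. This uses up all the factors of frequency $a$. If $Q$ is quadratic, its order is less than $2b$, so it must supply the frequencies $0$ and $-b$. Hence the arguments of type (I) contribute only through $e_{\delta}$, and those of type (II) only through $e_{-b}$. The formula follows.
\end{proof}

\subsection{The upper bounds}\label{subsec:upper}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
By Hypothesis~\ref{hyp} and \eqref{eq:diff}, the numbers $F_{+}(v)$ with $\deg F\le2n-1$ all lie on one real line through $0$. By Lemma~\ref{lem:explicit} with $Q$ linear, there are then complex numbers $\alpha,\beta$ of modulus one such that all the $\beta_{i}$ lie in $\RR\beta$ and all the $\pi(P)$ lie in $\RR\alpha\beta$.

Fix $i'$ with $\beta_{i'}\ne0$, and let $k_{i}\ge a$. Divide the first tensor in \eqref{eq:twoterm} by $\alpha\beta$ and take the imaginary parts of its coefficients. The result has vanishing couplings in the four orders $j_{0},\dotsc,j_{0}+3$, so it is zero by Lemma~\ref{lem:twoterm}. Thus all the $\alpha_{i}$ lie in $\RR\alpha$. Put $R=\alpha^{b}\beta^{a}$.

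With $P=P_{0}$ and $Q=Q_{0}$, Lemma~\ref{lem:explicit} gives an invariant of degree $L$ for which $F_{+}(v)$ is a nonzero real multiple of $R$. By \eqref{eq:diff}, $\re(\zeta R)=\re R$. As $\zeta\ne1$, we get $\zeta=\bar R/R$.

If all the $\gamma_{i}$ were real, $\sigma v$ would be obtained from $v$ by the phases $\bar\alpha/\alpha$ at frequency $a$ and $\bar\beta/\beta$ at frequency $-b$. These phases give the same value of $\zeta$, and we would have $w\in T\sigma v$. Hence some $\gamma_{i}$ is not real, which means that $k_{i}$ is odd and $\gamma_{i}\ne0$.

Now divide the second tensor in \eqref{eq:twoterm} by $\beta$ and take imaginary parts. The result is nonzero. Apply Lemma~\ref{lem:twoterm} to its lowest admissible orders. This gives a quadratic $Q$ of type (II) with $\kappa(Q)\notin\RR\beta$. Lemma~\ref{lem:explicit} then gives an invariant of degree $L+1\le2n$ with $F_{+}(v)\notin\RR R$. By \eqref{eq:diff} it separates $v$ from $w$, and its degree must be $2n$.

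Finally, $G_{v}$ and $G_{w}$ lie in $\OO(2)$. The elements of $\sigma T$ change the sign of $\gamma_{i}$. No nontrivial element of $T$ fixes nonzero terms of the coprime frequencies $a$ and $b$. Both groups are therefore trivial.
\end{proof}

Let $n_{1}$ be such that Proposition~\ref{prop:main} holds for $n\ge n_{1}$. By Weyl's polarization theorem \cite{Wey}, the invariants of all the representations of order less than $n_{1}$ are generated in degree at most some constant $C$, whatever the multiplicities.

Let $V$ have order $n\ge\max(n_{1},C)$, and let $v\ne0$ and $w$ have the same invariants of degree $\le2n-1$. The same components vanish in $v$ and in $w$. Let $m$ be the highest order of a nonzero one. If $m<n$, then $w\in Gv$: this follows from the choice of $C$ if $m<n_{1}$, and from Proposition~\ref{prop:main} in order $m$ otherwise, since $2m\le2n-1$. If $m=n$, the proposition applies directly. As the case $v=0$ is trivial, this proves all the upper bounds of Theorem~\ref{thm:A}.

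\subsection{The lower bounds}

These come from the classical example for the circle. Related families are used for point clouds in \cite{HDPD}.

Choose a summand $\HH^{n}$ of $V$. For $|\beta|=1$, let $v_{\beta}$ be the real form in this summand with frequencies $\pm n$ and $\pm(n-1)$ only, and with $z_{n}=1$ and $z_{-(n-1)}=\beta$. If $V$ has a summand of odd order, possibly the same one, let $v_{\beta,\gamma}$ be obtained by adding $\gamma e_{0}$ in that summand, with $\gamma$ purely imaginary.

Let $f$ be the component of one of these tensors in the chosen $\HH^{n}$. By Lemma~\ref{lem:twoterm}, there is $j\in[j_{0},j_{0}+3]$, independent of $\beta$ and $\gamma$, such that $[f,f]_{j}\ne0$. This form has only the frequencies $0$ and $\pm1$, so the poles are its only roots of multiplicity greater than $j/2$. Hence a rotation carrying one of our tensors to another lies in $\OO(2)$. The monomial $z_{n}^{n-1}z_{-(n-1)}^{n}$, whose value is $\beta^{n}$, is fixed by $T$ and conjugated by $\sigma T$.

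Fix $\beta$ with $\beta^{n}\notin\RR$. Then $v_{\beta}$ has trivial symmetry group, whereas $v_{1}$ is fixed by $\sigma$. A balanced monomial of degree $\le2n-2$ which is nonzero at these tensors has index $0$, so it takes the same value at both. Thus $\sep(V)\ge\cls(V)\ge2n-1$.

For $\gamma\ne0$, the tensors $v_{\beta,\gamma}$ and $v_{\beta,-\gamma}$ are in different orbits. Indeed, a rotation reversing $\gamma$ lies in $\sigma T$ and conjugates $\beta^{n}$. Let $M$ be a balanced monomial of degree $\le2n-1$ which is nonzero at these tensors. If its index is $\pm1$, it does not involve $\gamma$. If its index is $0$, its value is a real multiple of a power of $\gamma$. In both cases $\re M$ is even in $\gamma$. So the two tensors have the same invariants of degree $\le2n-1$, and $\sep(V)\ge2n$. The proof of Theorem~\ref{thm:A} is complete.

\section{Separation inside the strata of \texorpdfstring{$\HH^{4}$}{H4}}\label{sec:H4}

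We prove Theorem~\ref{thm:B}. The normal forms, and the values of the invariants on them, are taken from \cite[Section 4]{AKP}.

\subsection{Cubic and transversely isotropic symmetry}

The orbits are parametrized by $\delta\ne0$, and $(J_{2},J_{3})$ equals $(480\delta^{2},1920\delta^{3})$ or $(280\delta^{2},720\delta^{3})$ respectively. The invariant $J_{3}$ determines $\delta$, and $J_{2}$ does not.

\subsection{Trigonal symmetry}

The orbits are parametrized by $(\delta,\tau)$ with $\tau>0$ and $\tau^{2}\ne50\delta^{2}$, and
\begin{gather*}
J_{2}=280\delta^{2}+16\tau^{2},\qquad J_{3}=144\delta(5\delta^{2}-\tau^{2}),\\
3J_{4}-J_{2}^{2}=8(50\delta^{2}-\tau^{2})^{2},\qquad J_{5}=4\delta\,(3J_{4}-J_{2}^{2}).
\end{gather*}
So $J_{2},\dotsc,J_{5}$ determine $(\delta,\tau)$. The two orbits $(\pm1,\sqrt5)$ have the same $J_{2},J_{3},J_{4}$.

\subsection{Tetragonal symmetry}

The orbits are parametrized by $(\delta,\tau)$ with $\tau>0$ and $\tau^{2}\ne25\delta^{2}$, and
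\begin{equation*}
J_{2}=280\delta^{2}+8\tau^{2},\qquad J_{3}=48\delta(15\delta^{2}+\tau^{2}),\qquad 3J_{4}-J_{2}^{2}=32(25\delta^{2}-\tau^{2})^{2}.
\end{equation*}
Scale so that $J_{2}=480$. Then $\tau^{2}=60-35\delta^{2}$, so $\delta^{2}<12/7$, and
\begin{equation*}
J_{3}=960\,\delta(3-\delta^{2}),\qquad 3J_{4}-J_{2}^{2}=115200\,(1-\delta^{2})^{2}.
\end{equation*}
Suppose that $\delta\ne\delta'$ give the same $J_{3}$ and $J_{4}$. Then $\delta^{2}+\delta\delta'+\delta'^{2}=3$, and either $\delta'=-\delta$ or $\delta^{2}+\delta'^{2}=2$. The first case gives $\delta^{2}=3$ and the second gives $\delta=\delta'$. Both are impossible, so $J_{2},J_{3},J_{4}$ separate. The pair $J_{2},J_{3}$ does not, because $\delta(3-\delta^{2})$ takes equal values on the two sides of its local maximum at $\delta=1$.

\subsection{Orthotropic symmetry}

The orbits are parametrized by the cubics $\lambda^{3}-s_{1}\lambda^{2}+s_{2}\lambda-s_{3}$ with three distinct real roots. One has
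\begin{align*}
J_{2}&=8s_{1}^{2}-14s_{2}, & J_{4}&=32s_{1}^{4}-112s_{1}^{2}s_{2}+68s_{2}^{2}+40s_{1}s_{3},\\
J_{3}&=24s_{3}-6s_{1}s_{2}, & J_{5}&=64s_{1}^{2}s_{3}-12s_{2}s_{3}-16s_{1}^{3}s_{2}+28s_{1}s_{2}^{2},
\end{align*}
and the discriminant of the cubic satisfies $432\disc=6J_{6}-9J_{2}J_{4}-20J_{3}^{2}+3J_{2}^{3}$.

Put $u=s_{1}/7$, $A=J_{2}/14$ and $B=J_{3}/24$. Then $s_{2}=28u^{2}-A$ and $s_{3}=B+\frac74us_{2}$, so $(A,B,u)$ determines the orbit. Substitution gives
\begin{align*}
J_{4}&=68A^{2}+70\,(-140u^{4}+17Au^{2}+4Bu),\\
J_{5}&=12AB+175\,\big(16Bu^{2}+u(28u^{2}-A)^{2}\big).
\end{align*}
Let $u\ne u'$, and put $q=u+u'$ and $m=uu'$. Taking divided differences, we see that $(A,B,u)$ and $(A,B,u')$ have the same $J_{4}$ and $J_{5}$ if and only if
\begin{equation*}
4B=140q(q^{2}-2m)-17Aq\qquad\text{and}\qquad(A+28m-12q^{2})(A+28m-112q^{2})=0.
\end{equation*}

If $A=12q^{2}-28m$, the cubic attached to $u$ is $(\lambda-2q)^{2}(\lambda-7u+4q)$, which has a double root. If $A=112q^{2}-28m$, it is
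\begin{equation*}
(\lambda-7q)\big(\lambda^{2}+7u'\lambda-21q(u+3q)\big),
\end{equation*}
with discriminant
\begin{equation*}
\disc(u)=1225\,q^{2}(u-u')^{2}\big((7u-q)^{2}+300q^{2}\big).
\end{equation*}
The two tensors are therefore orthotropic exactly when we are in the second case with $q\ne0$. Such pairs exist, for instance $(u,u')=(1,0)$, so $J_{2},\dotsc,J_{5}$ do not separate. For every such pair,
\begin{equation*}
\disc(u)-\disc(u')=42875\,q^{3}(u-u')^{3}\ne0,
\end{equation*}
so the values of $J_{6}$ differ. This proves Theorem~\ref{thm:B}.

\section{Conclusion}

In large order, the degree needed to recognize a symmetry class or an orbit depends only on the highest harmonic order and on the presence of odd orders. The worst tensors are those with two large coprime frequencies about an axis. Our results leave the following questions open.
\begin{itemize}
\item What is the least possible $n_{0}$, and what are the exact degrees below it? In particular, Theorem~\ref{thm:A} does not determine $\cls$ and $\sep$ for the full elasticity tensor.
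\item What are the values corresponding to Theorem~\ref{thm:B} for the monoclinic and triclinic classes?
\item Can the equations of the strata in the invariants of degree $\le2n-1$, whose existence is proved here, be written in closed form?
\end{itemize}

\appendix

\section{Auxiliary facts on binary forms}\label{sec:app}

The facts in this appendix are classical, or follow directly from classical ones.

\subsection{A preliminary degree bound}

Derksen's theorem \cite{Der} bounds the degrees of generators of an invariant algebra by $\max(2,\frac38Nh^{2})$. Here $N$ is the dimension of the algebra, and $h$ is a degree in which the null cone is defined. For $\mathrm{SL}_{2}(\CC)$ acting on binary forms of degree at most $d$, the same paper gives $h=O(d^{3})$. So the invariants of one or two such forms are generated in degree $O(d^{7})$. The second part of the next lemma is a quantitative version of a principle used in \cite{OKDD}.

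\begin{lem}\label{lem:crude}
Let $k\ge1$.
\begin{enumerate}
\item The invariants of degree $O(k^{7})$ separate the orbits of $\HH^{k}$.
\item If $\varphi\in\HH^{k}$ and $K\le6k$, every $G_{\varphi}$-invariant form of order $K$ is the value at $\varphi$ of a covariant of degree $O(k^{7})$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) holds because the invariants of a compact group separate its real orbits. For (2), let $u\in S_{K}$ be fixed by $G_{\varphi}$. Approximate the map $g\varphi\mapsto gu$ by polynomials on the orbit, and average over $G$. This shows that the values of covariants at $\varphi$ are dense in $S_{K}^{G_{\varphi}}$. As they form a linear subspace, they fill it.

Covariants are the invariants of $S_{k}\oplus S_{K}$ which are linear in the second form. Each one is a combination, with invariant coefficients, of generators of this kind. At $\varphi$ these coefficients are numbers, so the generators have the same span of values.
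\end{proof}

\subsection{Ideals and operators}

\begin{lem}\label{lem:ideal}
If binary forms of degree at most $d$ have no common zero, the ideal they generate contains all the forms of degree at least $2d-1$.
\end{lem}

\begin{proof}
The ideal contains two coprime forms of degree $d$, and their Sylvester matrix is invertible.
\end{proof}

\begin{lem}\label{lem:filtration}
Let $\mathcal U_{t}\subset\operatorname{End}(S_{m})$ be spanned by the products of at most $t$ elements of $\mathfrak{sl}_{2}$. For $t\le2m$, we have $\mathcal U_{t}\simeq S_{0}\oplus\dotsb\oplus S_{t}$. If $Y\in\mathcal U_{t}$ and $Y'\in\mathcal U_{t'}$ are nonzero and $t+t'\le2m$, then $YY'\ne0$.
\end{lem}

\begin{proof}
Take the quotient of the enveloping algebra in which the Casimir element has its value on $S_{m}$. Its associated graded algebra is the ring $\bigoplus_{j\ge0}S_{j}$ of the nilpotent cone, which is a domain. The quotient maps onto $\operatorname{End}(S_{m})\simeq\bigoplus_{j\le2m}S_{j}$. As each $S_{j}$ occurs once, this map is injective in filtration degree $\le2m$.
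\end{proof}

\subsection{Nonvanishing couplings}

For a total frequency $\nu$ in $S_{k}\otimes S_{k'}$, call an order $j$ \emph{admissible} if $\max(|\nu|,|k-k'|)\le j\le k+k'$.

\begin{lem}\label{lem:extreme}
Let $e_{\mu}\in S_{k}$ and $e_{\mu'}\in S_{k'}$. If $j=|\mu+\mu'|$ is admissible, then $[e_{\mu},e_{\mu'}]_{j}\ne0$.
\end{lem}

\begin{proof}
Applying $\sigma$ if necessary, we may assume $\mu+\mu'\ge0$. The highest weight vector of $S_{j}\subset S_{k}\otimes S_{k'}$ is killed by $\X_{+}$. This makes any two consecutive coefficients of that vector nonzero multiples of each other. So none of them vanishes.
\end{proof}

\begin{lem}\label{lem:twoterm}
Let $\theta\ne0$ be a linear combination of at most two tensors $e_{\mu}\otimes e_{\mu'}$ of the same total frequency. The couplings of $\theta$ cannot vanish in four consecutive admissible orders, nor in all the admissible orders.
\end{lem}

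\begin{proof}
The second assertion is the Clebsch--Gordan decomposition. For the first, work in the subspace of the given total frequency, and consider $Z=\X_{z}\otimes1$. It has simple eigenvalues, and the monomial tensors are its eigenvectors. In the basis indexed by the admissible orders, $Z$ is Hermitian and tridiagonal, because $S_{1}\otimes S_{j}$ contains only the orders $j-1,j,j+1$.

Its off-diagonal entries are nonzero. Otherwise a proper subspace would be stable under both $Z$ and the Casimir operator. That subspace would be spanned by monomial tensors, whereas the Casimir operator links each monomial tensor to its neighbours. It follows that an eigenvector of $Z$ cannot have two consecutive zero coordinates.

This settles the case of one term. If $\theta$ has two terms and four consecutive zero coordinates, apply $Z-c$, where $c$ is the eigenvalue of one term. We obtain an eigenvector whose two middle coordinates vanish, which is impossible.
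\end{proof}

\begin{thebibliography}{99}

\bibitem{AKP} N. Auffray, B. Kolev, M. Petitot, \emph{Invariant-based approach to symmetry class detection}, arXiv:1111.0861. Published as \emph{On anisotropic polynomial relations for the elasticity tensor}, J. Elasticity 115 (2014).

\bibitem{ADGK} P. Azzi, R. Desmorat, J. Grivaux, B. Kolev, \emph{On the isotropy stratification of a real representation of a compact Lie group}, arXiv:2301.08599.

\bibitem{BEKK} T. Bendory, D. Edidin, J. Katz, S. Kreymer, \emph{Orbit recovery for spherical functions}, arXiv:2508.02674.

\bibitem{BKO} J.-P. Boehler, A. A. Kirillov, E. T. Onat, \emph{On the polynomial invariants of the elasticity tensor}, J. Elasticity 34 (1994).

\bibitem{CCQZ} Z. Chen, Y. Chen, L. Qi, W. Zou, \emph{Two irreducible functional bases of isotropic invariants of a fourth-order three-dimensional symmetric and traceless tensor}, Math. Mech. Solids 24 (2019).

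\bibitem{DM} J. Denis, J. Martin, \emph{Extreme depolarization for any spin}, arXiv:2106.11680.

\bibitem{Der} H. Derksen, \emph{Polynomial bounds for rings of invariants}, Proc. Amer. Math. Soc. 129 (2001), 955--963.

\bibitem{DADOK} R. Desmorat, N. Auffray, B. Desmorat, M. Olive, B. Kolev, \emph{Minimal functional bases for elasticity tensor symmetry classes}, arXiv:2105.14930.

\bibitem{ES} D. Edidin, M. Satriano, \emph{Orbit recovery for band-limited functions}, arXiv:2306.00155.

\bibitem{EM} A. Ekert, C. Macchiavello, \emph{Quantum error correction for communication}, Phys. Rev. Lett. 77 (1996).

\bibitem{GR} C. Godsil, G. Royle, \emph{Algebraic Graph Theory}, Springer, 2001.

\bibitem{HDPD} S. Hordan, H. Derksen, M. Petrache, N. Dym, \emph{Degree bounds for separating polynomial and neural invariants for point clouds}, arXiv:2610.26612.

\bibitem{HJ} E. Hubert, M. Jalard, \emph{Orbit separation and stratification by isotropy classes of piezoelectricity tensors}, J. Pure Appl. Algebra (2025).

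\bibitem{Jor} C. Jordan, \emph{M\'emoire sur les covariants des formes binaires}, J. Math. Pures Appl. (1876), and second memoir (1879).

\bibitem{Lam} J.-L. Lambert, \emph{Une borne pour les g\'en\'erateurs des solutions enti\`eres positives d'une \'equation diophantienne lin\'eaire}, C. R. Acad. Sci. Paris 305 (1987).

\bibitem{MCQZ} Z. Ming, Y. Chen, L. Qi, L. Zhang, \emph{A polynomially irreducible functional basis of elasticity tensors}, arXiv:1912.03077.

\bibitem{OKA} M. Olive, B. Kolev, N. Auffray, \emph{A minimal integrity basis for the elasticity tensor}, arXiv:1605.09561.

\bibitem{OKDD} M. Olive, B. Kolev, R. Desmorat, B. Desmorat, \emph{Characterization of the symmetry class of an elasticity tensor using polynomial covariants}, arXiv:1807.08996.

\bibitem{Wat} M. E. Watkins, \emph{Connectivity of transitive graphs}, J. Combin. Theory 8 (1970).

\bibitem{Wey} H. Weyl, \emph{The Classical Groups}, Princeton University Press, 1939.

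\end{thebibliography}

\end{document}
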